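\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{obs}{Observation}

\begin{document}

\title{A short proof that two Ellsberg choices are dominated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuzmics, Rogers and Zhang study an Ellsberg problem in which bets may depend on two preliminary draws from the ambiguous urn. They show, in four cases, that a plan is dominated if it turns to the risky urn after two different samples. We prove this with one identity and no division into cases. The same proof covers any positive number of draws and any risky bet that wins with probability below one half.
\end{abstract}

\section{Introduction}

Many people would rather bet on an urn whose composition they know than on one whose composition they do not. \citet{ellsberg61} showed that this can conflict with subjective expected utility, and models of ambiguity aversion were developed to make room for it. Most of these models retain a monotonicity requirement, which forbids choosing an option that another available option beats whatever the unknown composition is.

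\citet{krz}, henceforth KRZ, found a variant of Ellsberg's problem in which the familiar behavior is dominated. Their subjects commit to a bet for each possible sample of two balls from the unknown urn. Their main theoretical result (their Observation 2) is that every plan that selects the known urn after at least two samples is dominated. Such plans were chosen by 18 of their 27 subjects. Their proof, the only one we know of, divides the pairs of samples into four cases. Three are computed separately, with the help of a quadratic and a cubic inequality, and the remaining one follows by symmetry.

In this note we replace these calculations with a single argument. Of the two samples, bet on green after the greener one and on yellow after the other. Whichever color is in the majority, the sample that leads to a bet on it is at least as likely as the other sample. The new bets therefore win at least half of the time, which beats the known urn. The improved plan is the one that KRZ use. Our contribution is the common reason why it works.

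Section \ref{sec:design} recalls the decision problem, and Section \ref{sec:theory} contains the result and its entire proof. Section \ref{sec:disc} compares the two proofs and examines the hypotheses. Section \ref{sec:lit} traces the ideas to earlier work, and Section \ref{sec:concl} concludes. The Appendix concerns a separate claim of KRZ.

\section{Experimental Design} \label{sec:design}

A \emph{risky urn} holds white and red balls, with a known share $r$ of white ones, where $0<r<\frac12$. An \emph{ambiguous urn} holds green and yellow balls in unknown proportions. A decision maker (DM) can win a fixed prize through one of three bets. Bet $W$ wins if a ball taken from the risky urn is white. Bets $G$ and $Y$ win if a ball taken from the ambiguous urn is green and yellow, respectively.

The DM first names a bet for each possible \emph{sample}, that is, each ordered outcome of $n\ge1$ independent draws with replacement from the ambiguous urn. The sample is then drawn, and the bet named for it is settled by a fresh, independent draw. The experiment of KRZ has $n=2$ and $r=49/100$.

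\section{Theory} \label{sec:theory}

We use the model of KRZ, which is set in the framework of \citet{aa63}. The state $\omega\in[0,1]$ is the share of green balls in the ambiguous urn. The three bets win with probabilities $P(W|\omega)=r$, $P(G|\omega)=\omega$ and $P(Y|\omega)=1-\omega$. The probability $\Pr(s|\omega)$ of a sample $s$ is a product of $n$ factors, with a factor $\omega$ for each green ball and a factor $1-\omega$ for each yellow ball. A \emph{decision rule} $\delta$ assigns a bet to every sample, and wins with probability
\[
\pi(\delta|\omega)=\sum_{s}\Pr(s|\omega)\,P(\delta(s)|\omega).
\]
A rule $\delta'$ \emph{dominates} $\delta$ if $\pi(\delta'|\omega)-\pi(\delta|\omega)$ is nonnegative on $[0,1]$ and positive on $(0,1)$. For $n=2$ and $r=49/100$ the following is exactly Observation 2 of KRZ.

\begin{obs} \label{obs:main}
A decision rule $\delta$ that assigns $W$ to at least two samples is dominated.
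\end{obs}

\noindent Proof: Take two such samples $s\ne t$, labeled so that $s$ has at least as many green balls as $t$. Let $\delta'$ bet $G$ after $s$, bet $Y$ after $t$, and otherwise agree with $\delta$. Writing $p=\Pr(s|\omega)$ and $q=\Pr(t|\omega)$, we have
\begin{equation} \label{eq:gain}
\begin{aligned}
\pi(\delta'|\omega)-\pi(\delta|\omega)&=p(\omega-r)+q(1-\omega-r)\\
&=(p-q)\left(\omega-\tfrac12\right)+(p+q)\left(\tfrac12-r\right).
\end{aligned}
\end{equation}
The product $p$ arises from the product $q$ by turning zero or more factors $1-\omega$ into $\omega$. So $p\ge q$ when $\omega\ge\frac12$ and $p\le q$ when $\omega\le\frac12$, and the first term in the last line is nonnegative. The second term is nonnegative because $r<\frac12$, and it is positive for $0<\omega<1$, where $p,q>0$. \hfill{$\square$}

\medskip

KRZ call a model of ambiguity aversion \emph{classical} if it never selects a dominated rule. Their conclusion follows: no classical model accounts for a rule with two or more bets on White.

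\section{Discussion} \label{sec:disc}

\paragraph{Interpretation} Suppose that, after either $s$ or $t$, the DM tossed a fair coin to decide between $G$ and $Y$. The gain over $W$ would be $(p+q)(\frac12-r)$, the second term in (\ref{eq:gain}). The experiment offers no coin, but the DM can use in its place the question of which of the two samples occurred. This substitute may be biased, though only toward the majority color. The first term is the value of that bias.

\paragraph{The four cases} Let $n=2$. Up to the order of draws within a sample, Cases 1 to 4 of KRZ are the pairs $(GG,GY)$, $(YG,YY)$, $(GY,YG)$ and $(GG,YY)$. The inequalities they invoke,
\[
\omega^2+(1-\omega)^2\ge\tfrac12
\quad\text{and}\quad
\omega^3+(1-\omega)^3\ge\tfrac12\left(\omega^2+(1-\omega)^2\right),
\]
are what $(p-q)(\omega-\frac12)\ge0$ becomes when it is multiplied out for the first pair (with a factor $\omega$ removed) and for the last pair. Left as a product, its sign can be read off. Neither inequality is then needed, and the pairs need not be listed.

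\paragraph{Sharpness} Neither hypothesis can be weakened. If $r\ge\frac12$, always betting $W$ is optimal in state $\omega=\frac12$, and hence undominated.

Nor does a single bet on White suffice, as KRZ note for $n=2$. Let $\delta$ bet $W$ after the all-yellow sample and $G$ otherwise. A rule that changes only the bet $W$ does worse when its new color has a share in $(0,r)$. Any other rule $\delta'\neq\delta$ abandons $G$ after some sample with $m<n$ yellow balls. In state $1-\varepsilon$, with $\varepsilon>0$ small, $G$ is the best bet, and this change costs at least a positive constant times $\varepsilon^m$. The only possible gain comes after the all-yellow sample and is at most $\varepsilon^n$. So $\delta'$ does worse for small $\varepsilon$, and $\delta$ is undominated.

\paragraph{State space} KRZ also compare two particular rules in a \citet{savage54} model (their Observation 3). That statement rests on different assumptions and plays no role in the result above. The Appendix shows that one of its assumptions must be read more strongly than it is written.

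\section{Related Literature} \label{sec:lit}

The closest work is \citet{krz}, to whom the decision problem, the result for two draws and the dominating rules are due.

Hedging an ambiguous bet with a fair coin is the idea of \citet{raiffa61}, and \citet{krz23} study it experimentally with the same urns. \citet{kuzmics17} develops the consequences of randomization in general decision problems by way of Wald's complete class theorem. Here the improvement has to be a deterministic rule. For the samples $GY$ and $YG$ we have $p=q$, and the substitute coin is the device of \citet{vn51} for extracting a fair toss from a biased coin.

The inequality $(p-q)(\omega-\frac12)\ge0$ is the two-term rearrangement inequality \citep[Chapter X]{hlp}. Assigning higher actions to higher signals is also the principle behind the results of \citet{kr56} on monotone likelihood ratios. In the ambiguity literature, \citet{jl22} build an experiment on the fact that two draws from an ambiguous two-color urn match with probability at least one half. This is the same inequality with $n=1$.

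\section{Conclusion} \label{sec:concl}

Any two distinct samples from the ambiguous urn give the DM a hedge that is at least as good as a fair coin in every state. A rule that bets on White after both of them passes up this hedge for odds below one half. This fact alone yields the dominance result of KRZ, whatever the size of the sample.

\appendix

\section{A remark on the Savage formulation}

Let a state be a pair $(x,c)$, where $x\in\{G,Y\}^3$ lists the three draws from the ambiguous urn and $c\in\{R,W\}$ is the draw from the risky urn. An act $f$ takes the value $1$ (the prize) or $0$ in each state. In the arXiv version of their paper, KRZ make two assumptions on a transitive preference. First, moving the prize from a winning state $(x,W)$ to a losing state $(x,R)$ is a strict improvement. Second, applying one permutation of the three draws to \emph{all} states leaves the DM indifferent. They deduce that $(a,G,Y,d)$ is strictly preferred to $(a,W,W,d)$, where the entries are the bets after $GG$, $GY$, $YG$ and $YY$.

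Both assumptions hold for the preference represented by
\[
U(f)=\sum_{x}\sqrt{0.51\,f(x,R)+0.49\,f(x,W)}.
\]
The two rules differ only at the four $x$ that begin with $GY$ or $YG$. These contribute $4\times0.7=2.8$ to the value of $(a,W,W,d)$ and $2$ to that of $(a,G,Y,d)$, so the claimed ranking is reversed. The argument of KRZ in fact uses indifference to exchanging the outcomes of just two states $(x,c)$ and $(x',c)$, where $x'$ is a reordering of $x$. Under this stronger assumption their argument is valid. Their Observation 2 is unaffected.

\end{document}
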